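\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Small noise asymptotics for a fractional signal]
{A short proof of the small noise asymptotics in estimation of a fractional signal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kleptsyna, Marushkevych and Chigansky found the exact small noise asymptotics of the filtering and interpolation
errors for the fractional Ornstein--Uhlenbeck process observed in white noise. We give an elementary proof of their
theorem, which needs no approximation of eigenvalues or eigenfunctions and no complex analysis. It rests on an exact
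identity: for the fractional Brownian motion, the filtering error is $2H+1$ times the time average of the
interpolation error.
\end{abstract}

\maketitle

\section{Introduction}

Let the signal $X$ and the observation $Y$ be generated by the equations
\begin{equation}\label{sys}
X_t = \beta \int_0^t X_s ds + B^H_t, \qquad
Y_t = \mu \int_0^t X_s ds + \sqrt{\eps} B_t,
\end{equation}
with $\beta\in\Real$, $\mu\ne 0$ and $\eps>0$. Here $B$ is a Brownian motion and $B^H$ is an independent fractional
Brownian motion (fBm) with Hurst exponent $H\in(0,1)$, that is, a continuous centered Gaussian process with
\begin{equation}\label{cov}
R(s,t):=\E B^H_sB^H_t=\tfrac12\big(|s|^{2H}+|t|^{2H}-|s-t|^{2H}\big),\quad s,t\in\Real .
\end{equation}
We are interested in the behavior, as $\eps\to0$, of the least mean squared error
$$
P_{t,T}(\eps)=\E\big(X_t-\E(X_t|\F^Y_T)\big)^2,\quad 0<t\le T,
$$
where $\F^Y_T$ is generated by the observations on $[0,T]$. The case $t=T$ is filtering and the case $t<T$ is
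interpolation. We write $\asymp$ between two quantities whose ratio tends to one.

For $H=1/2$ the Kalman--Bucy theory \cite{KB} gives $P_{T,T}(\eps)\asymp\sqrt{\eps/\mu^2}$, and the interpolation
error is asymptotically half as large. For other values of $H$ the signal is not Markov, and the problem was solved
by Kleptsyna, Marushkevych and Chigansky \cite{KMC}. They expand the error in the eigenfunctions of the covariance
operator of $X$ and derive sharp approximations for these eigenfunctions and their eigenvalues. The filtering error
for $\beta=0$ had been found in this way in \cite[Proposition 3.3]{ChK}. A second derivation of the filtering error,
which also allows fractional observation noise, is given in \cite{ACKM}; see also the survey \cite{survey}. Each of
these proofs passes through a Hilbert boundary value problem for a Laplace transform and an asymptotic analysis of
auxiliary integral equations.

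The answer can be guessed by inserting the power law spectrum of the fBm into the stationary formulas of Wiener
\cite{Wiener} and of Yovits and Jackson \cite{YJ}. For such spectra Laverick, Wiseman, Dinani and Berry \cite{LWDB}
observed that the ratio of the two steady state errors equals the spectral exponent. Those formulas do not apply
directly to \eqref{sys}, where the signal is not stationary and the observation interval is finite. The purpose of
this note is to give a short and complete proof for that setting. Its only tools beyond calculus and elementary
Hilbert space theory are Mercer's theorem and the Fourier transform on the line.

\section{The main results}

Throughout, $p:=2H+1$ and $\kappa:=\sin(\pi H)\Gamma(2H+1)$. We prove the following statement, which is
Theorem 2.1 of \cite{KMC}.

\begin{thm}\label{main}
For all $H\in(0,1)$, $\beta\in\Real$, $\mu\ne0$ and $T>0$,
\begin{equation}\label{goal}
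P_{t,T}(\eps)\asymp(\eps/\mu^2)^{2H/p}\,\frac{\kappa^{1/p}}{\sin(\pi/p)}
\begin{cases}
1/p, & t\in(0,T),\\
1, & t=T,
\end{cases}
\qquad\text{as }\eps\to0 .
\end{equation}
\end{thm}

We first treat the case $\beta=0$. At interior points the error is computed by a Fourier argument. The endpoint is
then reduced to the interior by the next theorem, which is all that we need to know about the eigenfunctions.
Finally, a compactness argument shows that the drift does not affect the leading term.

\begin{thm}\label{endpoint}
Let $\varphi\in L^2([0,T])$ be a real function which satisfies, for some $\lambda>0$,
\begin{equation}\label{eig}
\int_0^T R(t,s)\varphi(s)ds=\lambda\varphi(t),\quad t\in[0,T].
\end{equation}
Then
$$
T\varphi(T)^2=p\int_0^T\varphi(t)^2dt .
$$
\end{thm}

\begin{rem}
For the normalized eigenfunctions of the fBm on $[0,1]$, the relation
$|\varphi_n(1)|=\sqrt{2H+1}\,\big(1+O(n^{-1})\big)$ was obtained in \cite[Theorem 2.1]{ChK}.
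Theorem \ref{endpoint} shows that the residual here is zero. The mechanism is classical. The theorem is an identity
of the Rellich--Pohozaev type, and it is what the formula $d\lambda/dT=\lambda\varphi(T)^2$ for normalized
eigenfunctions \cite[Section 3.4]{VT} becomes when $\lambda$ is proportional to $T^{p}$. The direct proof in
Section \ref{sec4} does not differentiate either $\lambda$ or $\varphi$.
\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{The error as a minimum}\label{sec31}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the scalar product and the norm in $L^2$. For a continuous
centered Gaussian process $Z$ on $[0,T]$ and a number $\sigma>0$ define
\begin{equation}\label{Q}
Q^Z_{t,T}(\sigma):=\inf_{g\in L^2([0,T])}\Big\{\E\big(Z_t-\langle g,Z\rangle\big)^2+\sigma\|g\|^2\Big\}.
\end{equation}
For $Z=X$ and $\sigma=\eps/\mu^2$, the expression in braces is the mean squared error of the estimator
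$\mu^{-1}\int_0^Tg\,dY$. Since $(X,Y)$ is Gaussian, $\E(X_t|\F^Y_T)$ is a mean square limit of such estimators, and so
\begin{equation}\label{PQ}
P_{t,T}(\eps)=Q^X_{t,T}(\eps/\mu^2).
\end{equation}

We will twice use the elementary fact that, for $\lambda,\sigma>0$ and $b\in\mathbb C$,
\begin{equation}\label{scalar}
\min_{z\in\mathbb C}\big\{\lambda|b-z|^2+\sigma|z|^2\big\}=\frac{\sigma\lambda}{\sigma+\lambda}|b|^2,
\quad\text{attained at } z=\frac{\lambda b}{\sigma+\lambda}.
\end{equation}
By Mercer's theorem $\E Z_sZ_t=\sum_n\lambda_n\varphi_n(s)\varphi_n(t)$ uniformly on $[0,T]^2$, where $\lambda_n$ are
the positive eigenvalues of the covariance operator of $Z$ and $\varphi_n$ are the corresponding continuous
orthonormal eigenfunctions. Hence the expectation in \eqref{Q} equals
$\sum_n\lambda_n\big(\varphi_n(t)-\langle g,\varphi_n\rangle\big)^2$. By Bessel's inequality and \eqref{scalar}, the
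infimum and the function which attains it are
\begin{equation}\label{series}
Q^Z_{t,T}(\sigma)=\sum_n\frac{\sigma\lambda_n}{\sigma+\lambda_n}\varphi_n(t)^2
\quad\text{and}\quad
g=\sum_n\frac{\lambda_n\varphi_n(t)}{\sigma+\lambda_n}\,\varphi_n .
\end{equation}

For the fBm, small noise is equivalent to a long observation interval. Let
$$
q_L(u):=Q^{B^H}_{uL,L}(1),\quad u\in[0,1].
$$
Put $\delta=\sigma^{1/p}$ and substitute $g(s)=\delta^{-1}\tilde g(s/\delta)$ in \eqref{Q}. Since
$R(\delta s,\delta t)=\delta^{2H}R(s,t)$ and $\sigma/\delta=\delta^{2H}$, both terms acquire the factor $\delta^{2H}$.
Thus
\begin{equation}\label{scaling}
Q^{B^H}_{t,T}(\sigma)=\sigma^{2H/p}\,q_L(t/T)\quad\text{with } L=T\sigma^{-1/p}.
\end{equation}

\subsection{Interpolation of the fBm}
Let $f(\omega):=\kappa|\omega|^{-p}$. Wiener's smoother for this spectrum has the transfer function and the kernel
$$
w(\omega):=\frac{f(\omega)}{1+f(\omega)}=\frac{\kappa}{\kappa+|\omega|^p},\qquad
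k(x):=\frac1{2\pi}\int_\Real w(\omega)\cos(\omega x)d\omega .
$$
Euler's integral $\int_0^\infty(1+y^p)^{-1}dy=(\pi/p)/\sin(\pi/p)$ gives
\begin{equation}\label{k0}
k(0)=\frac{\kappa^{1/p}}{p\sin(\pi/p)}.
\end{equation}
Since $p>1$, the derivative $w'$ is continuous, and $w''$ is integrable, being $O(|\omega|^{p-2})$ at zero and
$O(|\omega|^{-p-2})$ at infinity. Two integrations by parts show that the bounded function $k$ satisfies
\begin{equation}\label{decay}
|k(x)|\le Cx^{-2},\quad x\ne0 .
\end{equation}

\begin{lem}\label{lem-int}
For every $u\in(0,1)$, $\lim_{L\to\infty}q_L(u)=k(0)$.
\end{lem}

\begin{proof}
Let $t=uL$. For real $g\in L^2(\Real)$ with $\int_\Real|g(s)|(1+|s|^H)ds<\infty$, define
$$
J(g):=\E\Big(B^H_t-\int_\Real g(s)B^H_sds\Big)^2+\|g\|^2 .
$$
Then $q_L(u)$ is the infimum of $J$ over the functions which vanish outside $[0,L]$. The standard integral
$\int_\Real(1-\cos\omega s)f(\omega)d\omega=\pi|s|^{2H}$ turns \eqref{cov} into
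$$
R(r,s)=\frac1{2\pi}\int_\Real(e^{i\omega r}-1)(e^{-i\omega s}-1)f(\omega)d\omega .
$$
Write $\widehat g(\omega)=\int_\Real e^{i\omega s}g(s)ds$ and $m=1-\widehat g(0)\in\Real$. By the theorems of Fubini
and Plancherel,
\begin{equation}\label{J}
J(g)=\frac1{2\pi}\int_\Real\Big(f(\omega)\big|e^{i\omega t}-m-\widehat g(\omega)\big|^2
+\big|\widehat g(\omega)\big|^2\Big)d\omega .
\end{equation}

\emph{Lower bound.} Applying \eqref{scalar} at each frequency, and then minimizing over $m$, we get
$$
J(g)\ge\frac1{2\pi}\int_\Real w(\omega)|e^{i\omega t}-m|^2d\omega
=(1+m^2)k(0)-2mk(t)\ge k(0)-\frac{k(t)^2}{k(0)} .
$$
As $k(uL)\to0$, this gives $\liminf_{L\to\infty}q_L(u)\ge k(0)$.

\emph{Upper bound.} Take $g(s)=k(s-t)$, which is admissible by \eqref{decay} because $H<1$. By Fourier inversion
$\widehat g(\omega)=e^{i\omega t}w(\omega)$. Hence $m=0$, the minimum in \eqref{scalar} is attained at each frequency
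in \eqref{J}, and $J(g)=k(0)$. Now cut $g$ off outside $[0,L]$. The triangle inequality, the equality
$\E(B^H_s)^2=|s|^{2H}$ and the bound \eqref{decay} with $s=Lv$ give
\begin{align*}
\sqrt{q_L(u)}-\sqrt{k(0)}
&\le\int_{\Real\setminus[0,L]}|g(s)||s|^Hds+\Big(\int_{\Real\setminus[0,L]}g(s)^2ds\Big)^{1/2}\\
&\le CL^{H-1}\int_{\Real\setminus[0,1]}\frac{|v|^Hdv}{(v-u)^2}
+CL^{-3/2}\Big(\int_{\Real\setminus[0,1]}\frac{dv}{(v-u)^4}\Big)^{1/2}.
\end{align*}
Since $u\in(0,1)$ and $H<1$, the last two integrals are finite and the right hand side tends to zero.
\end{proof}

\subsection{Filtering of the fBm}

\begin{lem}\label{lem-fil}
For every $L>0$,
\begin{equation}\label{average}
q_L(1)=p\int_0^1q_L(u)du ,
\end{equation}
and $\lim_{L\to\infty}q_L(1)=p\,k(0)$.
\end{lem}

\begin{proof}
Theorem \ref{endpoint} on the interval $[0,L]$ says that $\varphi_n(L)^2=p\int_0^1\varphi_n(uL)^2du$ for each $n$.
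Multiply by $\lambda_n/(1+\lambda_n)$ and sum over $n$. In view of \eqref{series}, the result is \eqref{average}.

If $L\ge1$, the point $t=uL$ lies in an interval $I\subseteq[0,L]$ of unit length. Choosing $g=\mathbf 1_I$ in
\eqref{Q} gives
$$
q_L(u)\le\E\Big(\int_I(B^H_t-B^H_s)ds\Big)^2+1\le\int_I|t-s|^{2H}ds+1\le2 .
$$
The limit now follows from \eqref{average} and Lemma \ref{lem-int} by bounded convergence.
\end{proof}

By \eqref{scaling} and these two lemmas,
\begin{equation}\label{fbm}
\lim_{\sigma\to0}\sigma^{-2H/p}Q^{B^H}_{t,T}(\sigma)=\ell:=
\begin{cases}
k(0), & t\in(0,T),\\
p\,k(0), & t=T.
\end{cases}
\end{equation}
In view of \eqref{k0}, this is \eqref{goal} for $\beta=0$.

\subsection{Removal of the drift}

\begin{lem}\label{lem-drift}
Let $Z$ be as in Section \ref{sec31} and let $U_s=Z_s+\int_0^sa(s,r)Z_rdr$, where $a$ is continuous on $[0,T]^2$.
For any $t\in[0,T]$ and $\eta>0$ there is a constant $C_\eta$ such that
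$$
\sqrt{Q^Z_{t,T}(\sigma)}\le(1+\eta)\sqrt{Q^U_{t,T}(\sigma)}+C_\eta\sqrt\sigma\quad\text{for all }\sigma>0 .
$$
\end{lem}

\begin{proof}
Define $(Ag)(r):=\int_r^Ta(s,r)g(s)ds$ and $a_t(r):=a(t,r)\mathbf 1_{\{r\le t\}}$, so that
$$
U_t-\langle g,U\rangle=Z_t-\langle g+Ag-a_t,Z\rangle .
$$
Let $g=\sum_ng_n\varphi_n$ be the minimizer \eqref{series} for the process $U$. Using $g+Ag-a_t$ as a test function
for $Z$ in \eqref{Q}, we obtain by the triangle inequality
\begin{equation}\label{compare}
\sqrt{Q^Z_{t,T}(\sigma)}\le\sqrt{Q^U_{t,T}(\sigma)}+\sqrt\sigma\big(\|Ag\|+\|a_t\|\big).
\end{equation}
The operator $A$ has a bounded kernel and is therefore Hilbert--Schmidt. Thus there is an $N$, independent of
$\sigma$, with $\sum_{n>N}\|A\varphi_n\|^2\le\eta^2$. We use the bound $|g_n|\le|\varphi_n(t)|$ for $n\le N$ and the
Cauchy--Schwarz inequality for $n>N$:
$$
\|Ag\|\le\sum_n|g_n|\,\|A\varphi_n\|\le\sum_{n\le N}|\varphi_n(t)|\,\|A\varphi_n\|+\eta\|g\| .
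$$
The last sum does not depend on $\sigma$, and $\sigma\|g\|^2\le Q^U_{t,T}(\sigma)$ because $g$ attains the infimum in
\eqref{Q}. Substitution into \eqref{compare} proves the claim.
\end{proof}

By \eqref{sys},
$$
B^H_s=X_s-\int_0^s\beta X_rdr\quad\text{and}\quad X_s=B^H_s+\int_0^s\beta e^{\beta(s-r)}B^H_rdr ,
$$
so Lemma \ref{lem-drift} applies to the pair $X$, $B^H$ in either order. Divide the two resulting inequalities by
$\sigma^{H/p}$ and note that $\sigma^{1/2-H/p}=\sigma^{1/(2p)}\to0$. Then \eqref{fbm} yields
$$
\frac{\ell}{(1+\eta)^{2}}\le\liminf_{\sigma\to0}\sigma^{-2H/p}Q^X_{t,T}(\sigma)
\le\limsup_{\sigma\to0}\sigma^{-2H/p}Q^X_{t,T}(\sigma)\le(1+\eta)^2\ell .
$$
Letting $\eta\to0$ and recalling \eqref{PQ} and \eqref{k0}, we arrive at \eqref{goal}. \qed

\section{Proof of Theorem \ref{endpoint}}\label{sec4}

The left hand side of \eqref{eig} is defined and continuous for all $t\ge0$. Use it to extend $\varphi$ to a
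continuous function on $[0,\infty)$, so that \eqref{eig} holds for all $t\ge0$. For $c>1$ we have
$c^{2H}R(t/c,s)=R(cs,t)$, and therefore
\begin{align*}
c^{p}\int_0^T\varphi(t/c)\varphi(t)dt
&=\frac{c}{\lambda}\int_0^T\!\!\int_0^TR(cs,t)\varphi(s)\varphi(t)\,ds\,dt\\
&=c\int_0^T\varphi(s)\varphi(cs)ds=\int_0^{cT}\varphi(t/c)\varphi(t)dt .
\end{align*}
Subtract $\int_0^T\varphi(t/c)\varphi(t)dt$ from both ends and divide by $c-1$:
$$
\frac{c^p-1}{c-1}\int_0^T\varphi(t/c)\varphi(t)dt=\frac1{c-1}\int_T^{cT}\varphi(t/c)\varphi(t)dt .
$$
As $c\downarrow1$, by continuity of $\varphi$, the left hand side tends to $p\int_0^T\varphi(t)^2dt$ and the right
hand side tends to $T\varphi(T)^2$. \qed

\section{Concluding remarks}

The drift enters the proof only through Lemma \ref{lem-drift}. Hence Theorem \ref{main} remains true when the drift
in \eqref{sys} is $\int_0^t\beta(s)X_sds$ with any continuous function $\beta(\cdot)$. The two kernels are then
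$-\beta(r)$ and $\beta(r)\exp\int_r^s\beta(v)dv$.

Theorem \ref{endpoint} also implies that every positive eigenvalue of the fBm is simple, since an eigenspace of
dimension two or more would contain a nonzero function vanishing at $T$. Kwa\'snicki \cite{Kw} deduced simplicity of
the eigenvalues of the fractional Laplacian on an interval from a Pohozaev identity as well.

Identity \eqref{average} has an information theoretic interpretation. The derivative of the mutual information
between the signal and the observations with respect to $T$ is given by the filtering error (Duncan \cite{Duncan}).
Its derivative with respect to the signal-to-noise ratio $1/\sigma$ is given by the integrated interpolation error
(Guo, Shamai and Verd\'u \cite{GSV}). For the fBm the information depends only on $T^p/\sigma$, which accounts for
the factor $p$.

The argument above bypasses the fine spectral approximations in \cite[Theorem 2.2]{KMC} and does not reprove them.
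Nor does it address the limit $T\to\infty$ with fixed $\eps$ and $\beta\ne0$, which is found for the filtering error
in \cite{ACKM}.

\end{document}
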